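\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\kk}{\mathbf k}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\Lin}{\operatorname{Lin}}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[subsection]{Remark}
\newtheorem{ex}[subsection]{Example}
\newtheorem{notn}[subsection]{Notation}
\numberwithin{equation}{section}

\begin{document}

\title{Multisoliton Solutions of Coupled Bilinear Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the three-soliton test implies the existence of $N$-soliton
solutions for all $N$, for Hirota's bilinear systems of modified KdV,
sine-Gordon and nonlinear Schr\"odinger type with an irreducible dispersion
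relation. The order and the number of variables are arbitrary. For the first
two types we assume that the dispersion polynomial is not homogeneous and does
not divide the other polynomial of the system. For the Schr\"odinger type two
solitons already suffice, if the other polynomial is irreducible or a product
of linear forms.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{\bf Introduction}

Hirota's direct method \cite{Hr} writes a nonlinear wave equation as a system
of bilinear equations with constant coefficients, and looks for solutions which
are finite sums of exponentials. A single wave determines a dispersion
relation, and a pair of waves determines a phase factor. After this the
$N$-soliton ansatz has no freedom left, so each further $N$ imposes a polynomial
identity on the system. The system is called {\em Hirota integrable} if all
these identities hold \cite{H5}.

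In practice only the first of them are tested. Hietarinta used this test to
search for integrable equations in four classes: the scalar equations of KdV
type \cite{H1}, and the coupled systems of modified KdV, sine-Gordon and
nonlinear Schr\"odinger type \cite{H2}, \cite{H3}, \cite{H4}. It is an old
conjecture that the test is sufficient, that is, that three solitons imply $N$
solitons (see \cite{Zh}, \S 3.2, and \cite{DJ}).

For a given equation one can try to prove the identities by induction on $N$,
finding more zeros than the degree allows \cite{Hr}, \cite{NZ}. This uses an
explicit dispersion relation. Recent work on the conjecture itself concerns the
scalar class. There Shi \cite{S1}, \cite{S2} has proved it for several kinds of
dispersion relation, among them graphs and quadrics. It can fail for
dispersion relations which are linear or have a repeated factor \cite{GP},
\cite{S1}. For the three coupled classes we know of no general result. The
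survey \cite{H5} lists the systems found in the searches, and notes that for
many of them nothing was known beyond four solitons.

In this paper we treat the coupled classes. The problem resembles
Dancer and Wang's classification of superpotentials \cite{DW}, which also
concerns a quadratic equation for a sum of exponentials. They study the
polytope of exponents from a null vertex, and reduce the problem to its faces
of low dimension. At an extreme point no cancellation is possible. This
produces either a relation or a new null vertex, where the argument can be
repeated.

For $N$ solitons the polytope is a parallelepiped whose edges are null, in the
sense that they satisfy the dispersion relation. The conjecture says that its
three-dimensional faces control all the others. We study it where a diagonal of
a two-dimensional face also becomes null. Two waves then merge into one, as in
the resonances of Miles \cite{Mi}. We show that if both diagonals were null,
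new null vectors would appear without end. So all resonances are as simple as
possible, and they supply enough zeros for Hirota's induction, although the
dispersion relation is unknown. No result of \cite{DW} is needed.

We review the bilinear formalism in \S 1. The theorems are stated in \S 2,
together with an outline of the proof.

\section{\bf Review and notation}

Let $E=\C^m$ be the space of wave vectors. For a polynomial $Q$ on $E$, Hirota's
operator $Q(D)$ is the bilinear differential operator with
$Q(D)\,e^{p\cdot x}\cdot e^{q\cdot x}=Q(p-q)e^{(p+q)\cdot x}$. Throughout, $A$ is
a nonzero even polynomial with $A(0)=0$. The systems of {\em type I} are
\begin{equation}\label{I}
A(D)(F\cdot F+G\cdot G)=0,\qquad B(D)\,G\cdot F=0,
\end{equation}
where $B(-p)=\varepsilon B(p)$. This is the modified KdV class if
$\varepsilon=-1$, and the sine-Gordon class if $\varepsilon=1$. The systems of
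{\em type II} are
\begin{equation}\label{II}
A(D)F\cdot F=GG^*,\qquad B(D)\,G\cdot F=0,\qquad B(-D)\,G^*\cdot F=0,
\end{equation}
with $B$ arbitrary. Their real forms, in which $G^*$ is the conjugate of $G$,
make up the nonlinear Schr\"odinger class.

To treat both types together we give each wave vector a {\em charge}. Put
$\Gamma=E\times\Z/4$ for type I and $\Gamma=E\times\Z$ for type II. Define an
even function $P(p,j)=P_j(p)$ on $\Gamma$ by
\[
\begin{array}{ll}
\mbox{I:}& P_0=P_2=A,\quad P_1=B,\quad P_{-1}=\varepsilon B,\\[2pt]
\mbox{II:}& P_0=A,\quad P_{\pm1}(p)=B(\pm p),\quad P_{\pm2}=-\frac12,\quad
P_j=0\ \ (|j|\ge3).
\end{array}
\]
A {\em wave} is a zero of $P$, of charge $0$ or $\pm1$ in the case of type II.
It is an {\em $A$-wave} if its charge is even and a {\em $B$-wave} if its charge
is odd. Let $\ZZ$ be the set of waves, and $V$ the set of waves of charge $1$.
Note that a sum of two waves is a wave if and only if $P$ vanishes on it. From
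now on letters such as $p,u,v,w$ include the charge, which is ignored when we
evaluate $A$ or $B$.

The phase factor is
\[
a(p,q)=\chi_p(q)=-P(p-q)/P(p+q).
\]
Given waves $p_1,\dots,p_N$ with $P(p_i+p_j)\ne0$ for $i\neq j$, put
$\eta_i=p_i\cdot x+\mbox{const}$ and form
\begin{equation}\label{tau}
\sum_{I\subset\{1,\dots,N\}}\ \prod_{i<j\in I}a(p_i,p_j)\ \exp\sum_{i\in I}\eta_i .
\end{equation}
For type I let $F,G$ be the parts of this sum of even and odd total charge. For
type II let $F,G,G^*$ be the parts of charge $0,1,-1$. Define
\begin{equation}\label{HN}
H_N(p_1,\dots,p_N)=\sum_{\sigma\in\{\pm1\}^N}P\Big(\sum_i\sigma_ip_i\Big)
\prod_{i<j}\sigma_i\sigma_j\,P(\sigma_ip_i-\sigma_jp_j).
\end{equation}

When we substitute into the equations, the product of the terms indexed by $I$
and $I'$ has an exponent determined by $I\cap I'$ and $M=I\triangle I'$. The sum
over all splittings of $M$ is a multiple of
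\[
\sum_{\sigma\in\{\pm1\}^M} P\Big(\sum_{i\in M}\sigma_ip_i\Big)
\prod_{i<j,\ \sigma_i=\sigma_j}a(p_i,p_j)
=\pm\frac{H_{|M|}(p_i:i\in M)}{\prod_{i<j\in M}P(p_i+p_j)} .
\]
So there is one condition for each face of the parallelepiped of exponents, and
Hirota integrability means that $H_N$ vanishes on $\ZZ^N$ for every $N$. This is
automatic for $N\le2$. The vanishing of $H_3$ on $\ZZ^3$ is the {\em
three-soliton condition}.

For type I each wave gives one soliton. For type II an $A$-wave gives one
soliton, but an envelope soliton needs two $B$-waves of opposite charge. Two
arbitrary envelope solitons can therefore be combined if and only if $H_3$ and
$H_4$ vanish on $B$-waves. We call this the {\em two-soliton condition}.

\begin{rmk}\label{facts}
The following facts are immediate from Eq.(\ref{HN}).

(a) $H_N$ is symmetric. Changing the sign of a wave multiplies it by
$(-1)^{N-1}$. For type I, adding $2$ to a charge changes at most its sign.

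(b) $H_N=0$ whenever $P(p_1+p_2)=P(p_1-p_2)=0$.

(c) $H_N(p,p,p_3,\dots)$ is a multiple of $H_{N-2}(p_3,\dots)$. If the latter is
zero then, by symmetry, $H_N$ vanishes to second order along $p_1=p_2$ at smooth
points of $\ZZ$.

(d) If $p_1$ has charge $0$ and tends to $0$, then $H_N=O(|p_1|^{N-1})$, and the
term of order $N-1$ is a multiple of $H_{N-1}(p_2,\dots,p_N)$.

(e) Put $y_\pm=y_1\pm y_2$ and $\chi_i=\chi_w(y_i)$. Where the denominators are
nonzero, $H_3(y_1,y_2,w)=0$ reads
\begin{equation}\label{mixed}
\frac{P(y_++w)\chi_1\chi_2+P(y_+-w)}{P(y_+)}
=\frac{P(y_-+w)\chi_1+P(y_--w)\chi_2}{P(y_-)} .
\end{equation}
\end{rmk}

\begin{notn}
A {\em component} is an irreducible component of $\ZZ$, that is, a hypersurface
$Y\subset E$ together with a charge. It is {\em nonlinear} if it is not a
hyperplane. In that case its tangent hyperplanes fill a dense subset of $E$, and
$Y\pm Y'$ is dense for every hypersurface $Y'$. Also the space $\Lin Y$ of
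translations preserving $Y$ has dimension at most $m-2$.

We write $\kappa(x)$ for the order of vanishing of $P$ at $x\in\Gamma$. The
{\em degree of $Q$ along $e$} is the degree of $Q(p+\tau e)$ in $\tau$ for
general $p$. The degree along a hyperplane is the degree along a general
direction in it.

Fix a countable algebraically closed field $\kk$ containing the coefficients
of $A$ and $B$. Genericity and transcendence degree are taken over $\kk$. In
particular a wave is {\em generic} if it has transcendence degree $m-1$.
\end{notn}

\section{\bf The main theorems and the strategy of their proof}

\begin{theorem}\label{main}
Consider a system of type I or II in which $B$ is irreducible of degree at
least $2$. For type I assume also that $B$ is not homogeneous and does not
divide $A$. If the three-soliton condition holds, then $H_N$ vanishes on
$\ZZ^N$ for every $N$. Hence the system is Hirota integrable.
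\end{theorem}

\begin{theorem}\label{two}
Consider a system of type II in which $B$ is irreducible of degree at least
$2$, and $A$ is either irreducible or a product of linear forms. If the
two-soliton condition holds, then the system is Hirota integrable.
\end{theorem}

In Theorem \ref{main} the polynomial $A$ may be reducible and may have repeated
factors. But for type I the $A$-waves must be included in the test, even if we
only want solutions made of $B$-waves.

\begin{ex}
In coordinates $X,T$ take $B=T-X^3$ and $A=X^2U^j$, where $U=X(4T-X^3)$. For
$p_i=(k_i,k_i^3)$ we have $U(p_1\pm p_2)=3(k_1^2-k_2^2)^2$. So the phase factors
of $B$-waves are those of the modified KdV equation, which is the case $j=0$,
and any three $B$-waves can be combined. Now take $k=(1,2,3,4)$. Up to a nonzero
factor, $H_4=\sum_\sigma c_\sigma U(\sum\sigma_ip_i)^j$ with $c_\sigma$
independent of $j$. For $\sigma=\pm(1,1,1,1)$ we have $c_\sigma=c_{-\sigma}\ne0$
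and $U=-6000$, while $|U|\le1056$ for all other $\sigma$. So for large $j$ four
$B$-waves cannot in general be combined.
\end{ex}

\begin{rmk}\label{planes}
For type II, a translation of $B$ translates $V$ and does not affect the
vanishing of $H_N$. So for both types we may and shall assume that $B$ is not
homogeneous and does not divide $A$. After passing to a quotient of $E$, we may
also assume that no nonzero translation preserves both $A$ and $B$.

The hypotheses are inherited by a generic two-dimensional subspace
$\Pi\subset E$ (we then enlarge $\kk$ so that $\Pi$ is defined over it). Indeed,
an irreducible hypersurface which is not a cone with vertex $0$ maps dominantly
to $\mathbb P(E)$. The preimage of a general line is irreducible by Bertini's
theorem (\cite{L}, Theorem 3.3.1), and is reduced since $\Pi$ is transverse to
the hypersurface at a general point. We call $\Pi$ a {\em generic plane}.
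\end{rmk}

The proof of Theorem \ref{main} is by induction on $N$. We let one wave $p$ move
and consider
\begin{equation}\label{R}
R(p)=\frac{H_N(p,p_2,\dots,p_N)}{\prod_{j\ge2}P(p-p_j)P(p+p_j)} .
\end{equation}
A factor of the denominator vanishes when $p\pm p_j$ is a wave. In \S 3 we show
that $H_N$ then reduces to $H_{N-1}$, and we collect some first restrictions on
$A$. In \S 4 we prove that these zeros of the denominator are simple, apart
from degenerate ones which can be described explicitly.

We then show that $R$ has more zeros than poles. This is done in \S 5 if some
wave lies on a hyperplane, and in \S 6 otherwise. The count fails only for an
odd number of $B$-waves when $A$ is a quadratic form of rank at most $2$. That
case is settled in \S 7 by bounding the degree of $B$. Theorem \ref{two} is
deduced in \S 8.

The three-soliton condition is assumed in \S\S 3--7.

\section{\bf Null diagonals}

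\begin{lemma}\label{merge}
Let $u,v,w$ be waves with $u+v+w=0$, and suppose that one of $u-v$, $v-w$, $w-u$
is not a wave. Then for every wave $y$,
\begin{equation}\label{M}
P(y+u)P(y+v)P(y+w)+P(y-u)P(y-v)P(y-w)=0 .
\end{equation}
Thus $\chi_u\chi_v\chi_w=1$ wherever these are defined. Moreover, let
$p_3,\dots,p_N$ be waves such that $P(p_j+w)$ and $P(p_j-w)$ are never both
zero. Then $H_N(u,v,p_3,\dots,p_N)$ is a multiple of
$H_{N-1}(u+v,p_3,\dots,p_N)$.
\end{lemma}

\begin{proof}
Since $P(u+v)=0$, only the terms with $\sigma_1=\sigma_2$ survive in
$H_N(u,v,\dots)$. So $H_3(u,v,y)$ is $2P(u-v)$ times the left side of
Eq.(\ref{M}), and the first claim follows by symmetry. By Eq.(\ref{M}) there are
numbers $\lambda_j$ such that, for both signs,
\[
P(p_j\mp u)P(p_j\mp v)=\pm\lambda_jP(p_j\mp(u+v)).
\]
Substituting these into the surviving terms gives
$H_N=P(u-v)\big(\prod\lambda_j\big)H_{N-1}$.
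\end{proof}

Next we let three waves collide. (Collisions are also used in \cite{S2} for the
scalar class.) Let $\mu=\kappa(0)$, which is even, and let $A_\mu$ be the lowest
homogeneous part of $A$.

\begin{lemma}\label{collide}
Let $u$ be a generic wave on a nonlinear component $Y$, and put
$\nu=\kappa(u)+2\kappa(2u)$. Then $\nu=\mu-1$ or $\nu=\mu+\kappa(3u)$.
\end{lemma}

\begin{proof}
Take an arc in $Y$ through $u$ on whose tangent neither $A_\mu$ nor the second
fundamental form vanishes. Let $p_i$ be the points with small parameters $s_i$,
and put $a=s_1-s_2$, $b=s_2-s_3$, $c=s_3-s_1$. If $Y$ is locally a graph
$z=\phi(x)$, then $jY$ is the graph $z=j\phi(x/j)$. So up to nonzero constants
the leading terms of
\[
P(p_1-p_2),\quad P(p_1+p_2),\quad P(p_1+p_2-p_3),\quad P(p_1+p_2+p_3)
\]
are $a^\mu$, $a^{2\kappa(2u)}$, $(bc)^{\kappa(u)}$ and
$(a^2+b^2+c^2)^{\kappa(3u)}$. The terms of $H_3$ with unequal signs therefore
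begin with a nonzero multiple of
\[
a^\mu(bc)^\nu+b^\mu(ca)^\nu+c^\mu(ab)^\nu .
\]
On the plane $a+b+c=0$ this vanishes identically only if $\nu=\mu-1$. Otherwise
it must cancel against the terms with equal signs, which begin in degree
$3\mu+2\kappa(3u)$. Hence $\mu+2\nu=3\mu+2\kappa(3u)$.
\end{proof}

\begin{prop}\label{mu}
We have $\mu=2$, and $\kappa(2u)=0$ for generic $u\in V$.
\end{prop}

\begin{proof}
For type II, $\kappa(2u)=0$ and $\kappa(3u)=\infty$, so Lemma \ref{collide}
gives $\mu=2$.

For type I, $ju$ is not a wave for odd $j\ge3$, as $B$ is irreducible and not
homogeneous. Since $\nu$ is odd, we get $1+2\kappa(2u)=\mu-1$. Suppose that $2u$
is a wave. Lemma \ref{merge} applies to $(2u,-u,-u)$ and gives
\[
P(y+2u)P(y-u)^2+P(y-2u)P(y+u)^2=0 .
\]
If $4u$ were a wave, we could take $y=4u,6u,\dots$ in turn, and find that $A$
vanishes on the line $\C u$. These lines fill a dense subset of $E$, so this is
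impossible. Now Lemma \ref{collide} for $2V$ gives
$\kappa(2u)\ge\mu-1=1+2\kappa(2u)$, a contradiction.
\end{proof}

\begin{lemma}\label{transl}
Let $x$ be a wave and $Y$ a nonlinear component with $x+Y\subset\ZZ$. Then $x$
is an $A$-wave, and its wave vector lies in $\Lin Y$.
\end{lemma}

\begin{proof}
For $y,y'\in Y$ we have
\[
H_3(x,y,y')=2P(x+y+y')P(y-y')P(y-x)P(y'-x).
\]
The first two factors do not vanish identically. (For type II note that $x$ and
$Y$ cannot both have charge $1$, or both charge $-1$.) So $Y-x\subset\ZZ$.
Repeating the argument, $Y-jx\subset\ZZ$ for all $j\ge0$. As there are finitely
many components, the wave vector of $x$ lies in $\Lin Y$, and for type II its
charge is $0$. For type I an odd charge would make $B$ divide $A$.
\end{proof}

\begin{lemma}\label{affine}
Every hyperplane component passes through the origin.
\end{lemma}

\begin{proof}
We may work in a generic plane, with coordinates $X,T$. Suppose that $A$
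vanishes on the line $X=1$. Taking an outermost such line and rescaling, we may
assume that it does not vanish on $X=2$ or $X=3$. For three waves on $X=1$ we
have $H_3=2A(p_1+p_2+p_3)\prod A(p_i-p_j)$. So $A$ vanishes on $X=0$.

Fix a generic $y\in V$ and put $f(s)=\chi_{(1,s)}(y)$. Lemma \ref{merge} gives
$f(s+\omega)=f(s)\chi_{(0,\omega)}(y)$. As $f$ is rational, it is constant, and
$\chi_{(0,\omega)}(y)=1$. The second fact says that for generic $X$ the
polynomial $B(X,\cdot)$ is odd about each of its roots. So it has only one root,
and $B=b(X)(T-q(X))$ with $q$ rational. The constancy of $f$ now gives
$q(X+1)+q(X-1)=2q(X)$. Hence $q$ is affine, and $V$ is a line, which is false.
\end{proof}

Since $\mu=2$, it follows that $A$ has at most two linear factors. If it has a
repeated one, we speak of the {\em double hyperplane}.

We shall also need to control growth at infinity. For a nonlinear component $Y$
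let $\bar Y$ be the normalisation of its projective closure. The degree of a
divisor on $\bar Y$ is its intersection number with $m-2$ general hyperplanes.
For a nonconstant polynomial $Q$ let $D_Q$ be the polar divisor on $\bar Y$ of
$p\mapsto Q(p+x)$, for generic $x\in E$, and put $\delta_Q=\deg D_Q$. The next
proof uses H\"ormander's localisation at infinity (\cite{Ho}, \S 10.2).

\begin{lemma}\label{infty}
We have $\delta_Q>0$, and the polar divisor of $Q(p+x)$ is at most $D_Q$ for
every $x$. If $x$ is generic on a nonlinear hypersurface $W$, then the part at
infinity of the divisor of $Q(p+x)$ is exactly $-D_Q$.
\end{lemma}

\begin{proof}
Expand $Q(p+x)$ in powers of $x$. Along any prime divisor, the order for generic
$x$ is the least order of a coefficient, and one coefficient is a nonzero
constant. If $D_Q=0$ then $Q$ is invariant under $Y-Y$, and so is constant.

Take a prime divisor at infinity, with multiplicity $l\geq0$ in $D_Q$. Take a
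transverse arc $p(s)=s^{-r}(e+O(s))$ through a general point of it. The
direction $e$ is general in a hypersurface of $\mathbb P(E)$, so
$e\notin\Lin W$. The function $g(s,x)=s^lQ(p(s)+x)$ is holomorphic, and
$L=g(0,\cdot)$ is a nonzero polynomial. From
\[
s\,\partial_sg=lg+s\,p'(s)\cdot\nabla_xg
\]
and $r\geq1$ we get $e\cdot\nabla L=0$. So every component of $\{L=0\}$ is
invariant under $\C e$, and $L$ does not vanish identically on $W$.
\end{proof}

\section{\bf Resonances}

A {\em triangle} is a triple of waves with $u+v+w=0$, of transcendence degree
$2m-3$, not all on the same hyperplane component. At least one member then lies
on a nonlinear component. The triangle is a {\em resonance} if all three members
are generic, and is {\em degenerate} otherwise.

Suppose that $w$ is not generic. Then $w$ has transcendence degree $m-2$, and $v$
is generic on its component $Y$ over $\kk(w)$. So $w+Y\subset\ZZ$. By Lemmas
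\ref{affine} and \ref{transl} we obtain the following description.

\begin{rmk}\label{degen}
In a degenerate triangle one member is an $A$-wave in $\Lin Y$, where $Y$ is
nonlinear and $\dim\Lin Y=m-2$. The other two are generic on the hypersurfaces
$Y$ and $-Y$, and their difference is generic on $\pm2Y$.

In particular, let $(u,v,w)$ be a resonance with $u$ on a nonlinear component
and $\kappa(2u)=0$. If $u-v$ is a wave, then $(u,-v,v-u)$ is again a resonance.
\end{rmk}

\begin{rmk}\label{exist}
Let $w$ be generic on a nonlinear component of $\{A=0\}$. By Lemma \ref{infty},
the zeros of $B(p+w)$ on $V$ form a divisor of degree $\delta_B>0$. By Remark
\ref{degen}, a generic point $u$ of any component of this divisor gives a
resonance $(u,-u-w,w)$.
\end{rmk}

Let $T_u,T_v,T_w$ be the tangent hyperplanes at the members of a resonance. On
the variety of which the resonance is a generic point we have $du+dv+dw=0$, and
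these three differentials map onto $T_u,T_v,T_w$. So the hyperplanes are either
distinct or all equal. Put $\iota=1$ in the first case and $\iota=2$ in the
second. If $\iota=2$, all three components are nonlinear.

A resonance is {\em simple} if $\iota=1$, if $\kappa(u)=\kappa(v)=\kappa(w)=1$,
and if no difference of two members is a wave.

\begin{lemma}\label{orders}
Let $(u,v,w)$ be a resonance in which some difference is not a wave, with $u$ on
a nonlinear component $Y$. Suppose that $\kappa(2u)=0$, or that neither $u-v$
nor $u-w$ is a wave. Then
\begin{equation}\label{O}
2\kappa(2u)+\iota\big(\kappa(v)+\kappa(w)\big)
=2+\iota\big(\kappa(u-v)+\kappa(u-w)\big).
\end{equation}
\end{lemma}

\begin{proof}
We compare the orders at $y=u$ of the two products in Eq.(\ref{M}), restricted to
$Y$. The factor $P(y-u)$ has order $2$, since $A_2$ does not vanish on $T_u$. The
factor $P(y+u)$ has order $2\kappa(2u)$, as in Lemma \ref{collide}.

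We claim that $P(y+v)$ has order $\iota\kappa(w)$. This is clear if $\iota=1$. If
$\iota=2$, write the three components as graphs over a common hyperplane, with
Hessians $S_u,S_v,S_w$ and base coordinates $x_u,x_v,x_w$. The claim is that
$S_u+S_w\ne0$. Equality of the tangent hyperplanes gives $S_u\,dx_u=S_w\,dx_w$.
So $S_u+S_w=0$ would give $S_u\,dx_v=0$. Then $S_u=0$, and $Y$ would be a
hyperplane.

The same claim applies to $P(y+w)$. By Remark \ref{degen} it also applies to
$P(y-v)$ and $P(y-w)$ when these vanish at $u$, with the same value of $\iota$.
\end{proof}

If $\kappa(2u)=0$ and no difference is a wave, the quadratic terms of the same
equation give
\begin{equation}\label{Q}
A_2|_{T_u}=\mbox{const}\cdot dP_v|_{T_u}\cdot dP_w|_{T_u} .
\end{equation}

We first consider the plane. Here we can pass to the extreme member of a string
of waves.

\begin{lemma}\label{string}
Let $m=2$. Then every resonance $(u,v,w)$ in which $u,v$ are $B$-waves is simple.
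If $w$ lies on a nonlinear component, then $\kappa(2w)=0$.
\end{lemma}

\begin{proof}
As $B$ has no linear factor, there is a largest $j\ge0$ for which
$u,u-w,\dots,u-jw$ are all waves. Put $u'=u-jw$ and $v'=-u'-w$. Then $(u',v',w)$
is a resonance, and $u'-w$ is not a wave. Comparing Eq.(\ref{O}) at $u'$ and at
$v'$, we see that $v'-w=-(u'+2w)$ is not a wave either. So $j=0$, and neither
$u-w$ nor $v-w$ is a wave.

If $w$ lies on a line then $\iota=1$. Otherwise Eq.(\ref{O}) at $w$ reads
$2\kappa(2w)+2\iota=2$, so again $\iota=1$, and $\kappa(2w)=0$. Now
Eq.(\ref{O}) at $u$ gives $\kappa(w)=\kappa(u-v)+1$. If $u-v$ were a wave, the
same formula for the resonance $(u,-v,v-u)$ would give
$\kappa(u-v)=\kappa(w)+1$. So $u-v$ is not a wave, and $\kappa(w)=1$.
\end{proof}

\begin{lemma}\label{line}
Let $m=2$, and let $\C e$ be a component of $\{A=0\}$. If $B$ has degree at least
$2$ along $e$, this component has multiplicity one. If $B$ has degree $1$ along
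$e$, then $\partial_e^2A=0$.
\end{lemma}

\begin{proof}
In the first case $B(u+\tau e)$ has a root $\tau\ne0$ for generic $u\in V$. This
gives a resonance, to which Lemma \ref{string} applies.

In the second case $\chi_{\tau e}=1$ on $B$-waves. So Eq.(\ref{mixed}) gives
\[
P(y_-)\,\partial_e^2P(y_+)=P(y_+)\,\partial_e^2P(y_-)
\]
for all $B$-waves $y_1,y_2$. Let $G$ be the product of the nonlinear factors of
$A$. By Remark \ref{exist} and Lemma \ref{string}, $G$ is squarefree, and each of
its components contains a generic point $y_+$ with $P(y_-)\ne0$. So $G$ divides
$\partial_e^2A$. But $A/G$ has degree at most $1$ along $e$, so
$\partial_e^2A$ has smaller degree along $e$ than $G$. Hence it is zero.
\end{proof}

\begin{prop}\label{structure}
No nonlinear component is a cone with vertex $0$, and $\kappa(u)=1$,
$\kappa(2u)=0$ for a generic wave $u$ on any nonlinear component. If there is a
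double hyperplane, then $A$ and $B$ have degree at most $1$ along it.
\end{prop}

\begin{proof}
Once cones are excluded, everything follows from Proposition \ref{mu}, Remark
\ref{exist} and Lemmas \ref{string}, \ref{line} in a generic plane.

So suppose that $A$ has an irreducible homogeneous factor $Q$ of degree at least
$2$. Since $\mu=2$, we may take $Q=A_2$, and it has rank at least $3$. We also
write $Q(\cdot,\cdot)$ for the bilinear form. Let $u\in V$ and $e\in\{Q=0\}$ be
independent and generic. They span a generic plane.

Suppose that $B$ has degree at least $2$ along $e$. In this plane we get a
simple resonance $(u,v,\tau e)$. So no difference is a wave, and Eq.(\ref{Q})
holds on the tangent hyperplane $T_u\subset E$. Thus $Q(e,\cdot)|_{T_u}$ divides
the nonzero form $Q|_{T_u}$. The cone $Q=0$ is irreducible and spans $E$. So all
the forms $Q(x,\cdot)|_{T_u}$, $x\in E$, are proportional, and $Q$ has rank at
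most $2$. This is a contradiction.

Otherwise Lemma \ref{line} gives $\partial_e^2A=\partial_e^2B=0$ whenever
$Q(e)=0$. So the Hessians of $A$ and $B$ are multiples of $Q$ by functions, which
are constant by the symmetry of third derivatives. Thus $A=Q$ and, after
scaling, $B-Q$ is affine. (For type I it is then a nonzero constant.) Direct
expansion shows that on $V^3$ the function $H_3$ is a nonzero multiple of a Gram
determinant for $Q$. For type I it is that of $p_1,p_2,p_3$, and for type II that
of $p_2-p_1,p_3-p_1$. For generic $p_1,p_2$ this is a quadratic polynomial in
$p_3$, whose leading form is nonzero and has smaller rank than $Q$. So it is not
divisible by $B$, again a contradiction.
\end{proof}

We can now show that the two diagonals of a face are not both null.

\begin{prop}\label{simple}
Every resonance with no member on a double hyperplane is simple.
\end{prop}

\begin{proof}
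(A) Let $(u,v,w)$ be such a resonance, and suppose that some difference is not a
wave. At a member $u$ on a nonlinear component, Eq.(\ref{O}) reads
\[
\kappa(u-v)+\kappa(u-w)=2-2/\iota .
\]
If $\iota=2$ this holds at all three members, and adding the equations makes $3$
even. So $\iota=1$, and neither $u-v$ nor $u-w$ is a wave.

(B) Call a pair $(x,x')$ of generic waves, of transcendence degree $2m-3$,
{\em double} if $x+x'$ and $x-x'$ are both waves. Suppose that $x$ lies on a
nonlinear component, and that $x'$ and $x+x'$ are off the double hyperplane. By
Remark \ref{degen} and (A), all three differences of $(x,x',-x-x')$ are waves.
So $(x,x+x')$ and $(x',x+x')$ are double as well.

(C) If the proposition fails, (A) gives a double pair $(u,v)$ off the double
hyperplane. If $u$ and $v$ lie on two different hyperplanes, we replace them by
$(u+v,u-v)$. So we may assume that $u$ lies on a nonlinear component. After
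changing the sign of $v$ if necessary, no combination of $u$ and $v$ with
positive integer coefficients lies on the double hyperplane.

By (B), the pair $(u,v')$ with $v'=v+ju$ is double for every $j\ge0$. For large
$j$, no nonzero combination $iu+i'v'$ with $i,i'\ge0$ lies on any hyperplane
component. So (B) can be repeated indefinitely, and $iu+i'v'$ is a wave for all
coprime $i,i'\ge0$. The coprime pairs $(i,i')$ for which this wave has even
charge are Zariski dense in $\C^2$. So $A$ vanishes on the span of $u$ and $v'$,
and in particular on $\C u$. As the component of $u$ is not a cone, this gives
$A=0$, a contradiction.
\end{proof}

\begin{corollary}\label{all}
Every resonance is simple, unless $m\ge3$ and $A$ is the square of a linear
form.
\end{corollary}

\begin{proof}
By Proposition \ref{simple} we may assume that $A=X^2G$. Use coordinates $(X,y)$
with $y\in\C^{m-1}$. By Proposition \ref{structure},
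\[
B=b(X)\cdot y+b_0(X),\qquad G=g(X)\cdot y+g_0(X).
\]
If $m=2$, a generic wave off $X=0$ is determined by its charge and its
$X$-coordinate. So no resonance has a member on $X=0$, and we are done.

Let $m\ge3$ and let $G$ be nonconstant, so that $g\ne0$. Suppose that
$g(X_1+X_2)$ and $b(X_1)$ are not proportional for generic $X_1,X_2$. Take a
generic wave $v$ of charge $-1$ with $X(v)=X_2$, and a generic solution of
$B(u)=G(u+v)=0$ with $X(u)=X_1$. This gives a triangle $(u,v,w)$ with
$X(w)\ne0$. It is not degenerate. For the fibres of $X$ on $V$ are affine spaces,
so $\Lin V\subset\{X=0\}$. It is therefore simple, and by Eq.(\ref{Q}) the form
$dP_w$ vanishes on $T_u\cap\{X=0\}$. This says that $g(X_1+X_2)$ and $b(X_1)$ are
proportional after all.

Hence $b$ and $g$ have the same constant direction. Its kernel preserves $A$ and
$B$, contrary to Remark \ref{planes}.
\end{proof}

\section{\bf Waves on a hyperplane}

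In this section and the next, $N\ge4$, and $H_M$ vanishes on $\ZZ^M$ for all
$M<N$. We take independent generic waves $p_1,\dots,p_N$ on prescribed
components $Y_1,\dots,Y_N$. Let $n$ be the number of $B$-waves among them. By
Remark \ref{facts}(a) we may assume that all charges are $0$ or $1$.

\begin{prop}\label{hyper}
If some $Y_j$ is a hyperplane, then $H_N=0$.
\end{prop}

\begin{proof}
Let $Y_1=h$ be a hyperplane. By Remark \ref{facts}(b) we may assume that no
hyperplane occurs twice among the $Y_j$.

If $h$ is double, then $P$ has degree at most $1$ along it. So the factor
$\sigma_1\sigma_jP(\sigma_1p_1-\sigma_jp_j)$ is independent of $\sigma$, and
$P(x+p_1)+P(x-p_1)=2P(x)$. Hence $H_N$ is a multiple of $H_{N-1}$.

Otherwise $A$ is squarefree. Take a generic direction $e$ in $h$, and let
$\alpha,\beta\ge1$ be the degrees of $A,B$ along it. Let $r=N-n-1$ be the number
of other $A$-waves. The polynomial $f(\tau)=H_N(\tau e,p_2,\dots,p_N)$ has degree
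at most $n\beta+r\alpha+\delta$, where $\delta=\alpha$ for even $n$ and
$\delta=\beta$ for odd $n$. By Remark \ref{facts}(a) and (d), it vanishes to
order at least $N+1$ at $\tau=0$.

For $j\ge2$ the line $p_j+\C e$ is a generic line in the direction $e$. So
$P(p_j\pm\tau e)$ has $\alpha-1$ or $\beta-1$ distinct nonzero roots. Each gives
a triangle, which is a resonance by Remark \ref{degen}, and is simple. Hence the
roots for the two signs are distinct. The roots for different $j$ are distinct
because the $p_j$ are independent and $\tau e$ is generic on $h$.

By Lemma \ref{merge}, $f$ vanishes at each of these roots, unless the merged wave
lies on a second hyperplane $h'$ which occurs among the $Y_i$. We lose in this
way at most $2r'$ roots, where $r'=r-1$ if $h'$ occurs and $r'=0$ otherwise. So
$f=0$ provided that
\begin{equation}\label{count}
2+n(\beta-1)+r(\alpha-1)-2r'-\delta>0 .
\end{equation}

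If $r'>0$, we claim that we can take $\alpha\ge3$ by interchanging $h$ and $h'$.
Otherwise $A=XTG$, where $G$ is even, nonconstant, and of degree $1$ along both
hyperplanes. After scaling, $A=XT(XT-1)$. But then
\[
H_3\big((a,0),(0,b),(1,1)\big)=8a^4b^4(a^2-1)(b^2-1)\ne0 .
\]
So $r(\alpha-1)-2r'\ge\alpha-1$ whenever $r\ge1$, and (\ref{count}) holds unless
$r=0$ and $n$ is even.

In this last case $n\ge4$, and it is enough to show that
$\alpha-1\le2(\beta-1)$. If $A=XT$ then $\alpha=1$. Otherwise take a resonance
$(u,v,w)$ as in Remark \ref{exist}. As rational functions on $\C e$, the phase
factors $\chi_u,\chi_v,\chi_w$ have degrees $\beta-1$, $\beta-1$, $\alpha-1$, and
their product is $1$.
\end{proof}

\section{\bf Waves on nonlinear components}

We now suppose that all the $Y_j$ are nonlinear. We exclude for the moment the
exceptional case of Corollary \ref{all}. Regard $R$ in Eq.(\ref{R}) as a
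rational function on $\bar Y_1$.

A generic point $p$ of a component of the divisor $P(p\pm p_j)=0$ in $Y_1$ gives
a triangle. If this is a resonance, then $P(p\pm p_j)$ has a simple zero there
and the other factors of the denominator are nonzero. The numerator vanishes by
Lemma \ref{merge}. So away from infinity, $R$ can have poles only along the {\em
degenerate divisors} of Remark \ref{degen}. These are
\[
\{p\in\Lin Y_j\}\quad(\mbox{with $p$ an $A$-wave})\qquad\mbox{and}\qquad
\{p\pm p_j\in\Lin Y_1\},
\]
where the linear space in question has dimension $m-2$. If $e\in\Lin Y_1$, a
generic line $p+\C e$ in $Y_1$ misses them. So $R(p+\tau e)$ is then a polynomial
in $\tau$.

\begin{prop}\label{Awaves}
If $n=0$, then $H_N=0$.
\end{prop}

\begin{proof}
Suppose that some $Y_j$, say $Y_1$, is invariant under a direction $e$ along
which $A$ has degree $\alpha>0$. Then the polynomial $R(p+\tau e)$ has degree at
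most $-(N-2)\alpha$, so it is zero. We may therefore assume that every $\Lin Y_j$
is the space $L$ of translations preserving $A$.

By Lemma \ref{infty}, $R$ vanishes at infinity at least along $(N-2)D_A$. This
finishes the proof if there are no degenerate divisors. Otherwise we can work in
the plane $E/L$, where the degenerate divisors are the points $0$ and $\pm p_j$.

At $\pm p_j$ the denominator has order exactly $2$, so $R$ is regular by Remark
\ref{facts}(c). Let $l\ge0$ be the multiplicity of $Y_1$ at $0$. On each branch
through $0$, every factor $P(p\pm p_j)$ has the order of $|p|$, while
$H_N=O(|p|^N)$ by Remark \ref{facts}(d). So $R$ has at most $(N-2)l$ poles. For
generic $q\in Y_1$ the function $A(p-q)$ has $l$ zeros over $0$ and a double zero
at $q$. So $\delta_A\ge l+2$, and $R$ has more zeros than poles.
\end{proof}

Now let $n\ge1$ and $Y_1=V$. From here on $D_A,D_B$ are taken on $\bar V$. Put
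$\theta=2$ for type I and $\theta=1$ for type II.

\begin{prop}\label{Bwaves}
The function $R$ is regular away from infinity. If it is not zero, then
\begin{equation}\label{div}
\operatorname{div}R\ \ge\ \theta\Big\lfloor\frac{n-1}2\Big\rfloor D_A
+(N-n-\epsilon_n)D_B ,
\end{equation}
where $\epsilon_n=1$ for odd $n$ and $\epsilon_n=0$ for even $n$.
\end{prop}

\begin{proof}
We first estimate each term at infinity by Lemma \ref{infty}, taking
$\sigma_1=1$. For each $j\ge2$ one of the two factors $P(p\pm p_j)$ in the
denominator cancels. If $p_j$ is an $A$-wave, the other contributes $D_B$.

For type I each of the other $n-1$ $B$-waves contributes $D_A$. The factor
$P(\sum\sigma_ip_i)$ costs at most $D_A$ for even $n$, and at most $D_B$ for odd
$n$. This gives the estimate.

For type II a $B$-wave contributes $D_A$ if $\sigma_j=-1$, and nothing otherwise.
If $\sum\sigma_ip_i$ has charge $c$, there are $(n-c)/2$ such waves. The factor
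$P(\sum\sigma_ip_i)$ costs nothing for $c=\pm2$, at most $D_A$ for $c=0$, and at
most $D_B$ for $c=1$. For $c=-1$ it costs at most $D_A+D_B$. This follows from
the three-soliton condition on $V$, which is
\begin{equation}\label{BBB}
B(p+q-q')A(p-q)+B(p-q+q')A(p-q')+B(q+q'-p)A(q-q')=0,
\end{equation}
since $q+q'$ is generic in $E$. Again the estimate follows.

It remains to consider the degenerate divisors $p\pm p_j\in L=\Lin V$. For
$e\in L$, the polynomial $B$ is constant along $e$. The count just made shows
that the polynomial $R(p+\tau e)$ has degree at most $0$. So $R$ is a function on
the curve $V/L$. By Remark \ref{facts}(c) it is bounded along a general arc of
$V$ through $\mp p_j$. Hence it has no pole there.
\end{proof}

The right side of (\ref{div}) has positive degree unless $N=n$ is odd. In that
case $n\ge5$, and the degree is positive if
\begin{equation}\label{goal}
\delta_B<2\theta\,\delta_A .
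\end{equation}

\begin{lemma}\label{nonlin}
If $A$ has a nonlinear factor, then $\delta_B\le\theta\,\delta_A$.
\end{lemma}

\begin{proof}
Take a resonance $(u,v,w)$ as in Remark \ref{exist}. Since resonances are simple,
the zero divisors of $B(p+w)$ and $B(p-w)$ on $V$ have no common component. So by
Eq.(\ref{M}) the first is contained in the zero divisor of $P(p-u)P(p-v)$. Each
of these two factors has at most $\delta_A$ zeros, and for type II one of them is
constant.
\end{proof}

\section{\bf The case of a quadratic form}

By Proposition \ref{mu} and Lemma \ref{affine}, the only cases not covered by
Lemma \ref{nonlin} are $A=XT$ and $A=X^2$.

\begin{lemma}\label{XT}
If $A=XT$, then $($\ref{goal}$)$ holds.
\end{lemma}

\begin{proof}
Let $\beta,\beta'$ be the degrees of $B$ along $X=0$ and along $T=0$. Intersecting
with a general affine plane, and applying B\'ezout's theorem on
$\mathbb P^1\times\mathbb P^1$, we get
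\[
\delta_A=\beta+\beta',\qquad\delta_B\le2\beta\beta' .
\]
We claim that $\beta,\beta'\le\theta+1$.

Work in a generic plane, and suppose that $\beta\ge2$. For $w=(0,\tau)$ and
$y\in V$ put $t=T(y)$ and $\zeta=(1+\chi_w(y))/(1-\chi_w(y))$. Then
Eq.(\ref{mixed}) becomes
\[
\frac2\tau=\frac{\zeta_1-\zeta_2}{t_1-t_2}
+(\theta-1)\frac{\zeta_1+\zeta_2}{t_1+t_2} .
\]
So $\tau t\zeta-t^2$ for type I, and $\tau\zeta-2t$ for type II, is a rational
function $c(\tau)$ independent of $y$. As resonances are simple, the $\beta-1$
nonzero roots of $B(y+w)$ are exactly the nonzero poles of $\chi_w(y)$. So they
are the nonzero solutions $\tau$ of
\[
t^2+\tau t+c(\tau)=0\quad\mbox{(type I)},\qquad
2t+\tau+c(\tau)=0\quad\mbox{(type II)}.
\]
Suppose that $c$ has a finite pole, or has degree greater than $\theta$. Then
there is a solution $\tau(t)\sim Ct^s$ as $t\to\infty$, with $C\ne0$ and $s<1$.
Start from a generic $y$ with $|t|$ large, and apply $t\mapsto t+\tau(t)$
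successively $\beta$ times. The increments are nearly equal, so we obtain
$\beta+1$ distinct points of $V$ on one line $X=\mbox{const}$. This is
impossible. So $c$ is a polynomial of degree at most $\theta$, and the claim
follows.

This proves (\ref{goal}), except for type II with $\beta=\beta'=2$. If
$\deg B\le3$ in that case, then $\delta_B\le6$, because $B(p+x)-B(p)$ has degree
at most $2$. If $\deg B=4$, then in a generic plane $B=b(T)X^2+\cdots$ with $b$
quadratic. So $V$ has a branch on which $X\to\infty$ and $T\to t_0$. Let $p$ move
on this branch in Eq.(\ref{BBB}), and put $t=T(q)$, $t'=T(q')$. The terms of
order $X^3$ give
\[
b(t_0+t-t')(t_0-t)+b(t_0-t+t')(t_0-t')=0 .
\]
Putting $t'=t_0$ in this polynomial identity gives $b=0$, a contradiction.
\end{proof}

\begin{lemma}\label{X2}
Let $A=X^2$ and $m=2$. Then $\delta_B\le2\theta\,\delta_A$. If equality holds,
then the system is of type I, $\varepsilon=-1$, and $R(0)=0$ whenever $N=n$ is
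odd.
\end{lemma}

\begin{proof}
By Proposition \ref{structure}, $B=b(X)(T-q(X))$, where $q$ is rational and not
affine, and the monic polynomial $b$ is its denominator. Let $d=\deg b$ and
$g=q''$. Define $\gamma\ne0,1$ by requiring that $g$ has order $X^{\gamma-2}$ at
infinity. Now $\bar V$ is the $X$-line, and counting poles gives
\[
\delta_A=2,\qquad\delta_B=2d+\max(\gamma-1,0).
\]

(A) We need one more term in the expansion of Lemma \ref{collide}. Let $p,p_i\in V$
have $X$-coordinates $k$ and $k+x_i$, where $x_1+x_2+x_3=0$. Writing a second
difference of $q$ as an average of $g$, we find that $B(p_1+p_2-p_3)$ equals
\[
-b(k-2x_3)(x_1-x_3)(x_2-x_3)
\Big(g\big(k-\tfrac{x_3}2\big)+\tfrac{g''(k)}{24}\big({\textstyle\sum}x_i^2+3x_3^2\big)
+O(|x|^3)\Big).
\]
The cyclic sum of $(x_1-x_2)x_3^j$ is zero for $j=0,1$, and is
$\prod_{i<i'}(x_i-x_{i'})$ for $j=2$. Put $\rho(X)=X^2$ for type I and
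$\rho=-\frac12$ for type II. The terms of degree six in $H_3=0$ then give
\begin{equation}\label{ode}
P(3p)=\rho(2k)^3\,[x^2]\,
\frac{b(k-2x)\big(g(k-\frac x2)+\frac18g''(k)x^2\big)}{\rho(2k-x)},
\end{equation}
where $[x^2]$ denotes the coefficient of $x^2$.

(B) For type II the left side is zero. Letting $k\to\infty$ we get
\[
8d(d-1)+4d(\gamma-2)+(\gamma-2)(\gamma-3)=0 .
\]
The discriminant in $\gamma$ is $1+24d-16d^2$, which is negative for $d\ge2$. So
$(d,\gamma)$ is $(0,2)$, $(0,3)$, $(1,2)$ or $(1,-1)$. Hence $\delta_B\le3$.

(C) For type I, $q$ is odd and $b(-X)=-\varepsilon b(X)$. Let $p_1,p_2,p_3$ have
$X$-coordinates $k,x,y$. Then $H_3=2q(k)\Phi+(\mbox{a polynomial in }k)$, where
\[
\Phi=\sum_{\sigma,\sigma'=\pm1}\varepsilon^{(1+\sigma\sigma')/2}\,
b(k+\sigma x+\sigma'y)(k-\sigma x)^2(k-\sigma'y)^2(\sigma x-\sigma'y)^2 .
\]
So $b(k)$ divides $\Phi$. If $\varepsilon=-1$, the coefficient of $x^{d+3}y^3$ in
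$\Phi$ is $4(2-d)$, so $d=0$ or $2$. If $\varepsilon=1$, then $d$ is odd and the
coefficient of $x^{d+3}y^2$ is $4(2-d)k$, so $d=1$.

The left side of Eq.(\ref{ode}) is now $\varepsilon b(3k)(3q(k)-q(3k))$. Letting
$k\to\infty$ we get
\[
4\gamma(\gamma-1)\big(8d^2-24d+4d\gamma+\gamma^2-7\gamma+13\big)
=\varepsilon\,3^d(3-3^\gamma),
\]
with $\gamma$ odd. Comparing the sizes or signs of the two sides gives the
following bounds.
\[
\begin{array}{|c|c|c|c|}\hline
d&\mbox{equation}&\gamma\le&\delta_B\le\\ \hline
0&4\gamma(\gamma-1)(\gamma^2-7\gamma+13)=3^\gamma-3&7&6\\
1&4\gamma(\gamma-1)(\gamma^2-3\gamma-3)=-3(3^\gamma-3)&3&4\\
2&4\gamma(\gamma-1)(\gamma^2+\gamma-3)=9(3^\gamma-3)&5&8\\ \hline
\end{array}
\]
So $\delta_B\le8=2\theta\,\delta_A$, and equality requires $\varepsilon=-1$. Then
$0\in V$. For $N=n$ odd, changing the charge of $-p$ from $-1$ to $1$ multiplies
$H_N$ by $\varepsilon$. So $R$ is an odd function of $p$, and by Proposition
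\ref{Bwaves} it vanishes at $0$.
\end{proof}

\section{\bf Completing the proofs}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that we are not in the exceptional case of Corollary \ref{all}, and
use induction on $N\ge4$. By Propositions \ref{hyper} and \ref{Awaves}, we may
assume that all the components are nonlinear and that $n\ge1$. If $R\ne0$, then
(\ref{div}) and Lemmas \ref{nonlin}, \ref{XT}, \ref{X2} show that its divisor has
positive degree, which is absurd. In particular the theorem holds for $m=2$.

Now let $A=X^2$ and $m\ge3$. If one of the waves is an $A$-wave, then $H_N$ is a
multiple of $H_{N-1}$, as in Proposition \ref{hyper}. So consider $B$-waves
$p_j=(k_j,y_j)$. Write $B=b(X)\cdot y+b_0(X)$, choosing the $X$-axis generically
so that $b_0\ne0$. We have
\[
H_N=\Lambda_0+\sum_j\Lambda_j\cdot y_j,
\]
where the $\Lambda$'s depend only on the $k_j$. The theorem holds in the plane
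spanned by the $X$-axis and a generic vector $(0,e)$. Hence
\[
\Lambda_0-\sum_jb_0(k_j)\,\frac{\Lambda_j\cdot e}{b(k_j)\cdot e}=0
\]
identically in $e$. By Remark \ref{planes}, $b$ does not have constant direction.
So for generic $k_j$ the denominators are pairwise non-proportional, and each
$\Lambda_j$ is a multiple of $b(k_j)$. Thus on $V^N$ the function $H_N$ depends
only on the $k_j$. Since it vanishes in a plane, it is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
We derive the three-soliton condition, in order of increasing number of
$A$-waves. Proposition \ref{mu} used only $B$-waves, so $\mu=2$. If $A$ is a
product of linear forms, it is therefore $X^2$ or $XT$.

(A) {\em One $A$-wave.} Let $w$ be a generic $A$-wave, and suppose that
$u+v+w=0$ with $B$-waves $u,v$. Their charges are opposite, so $P(u-v)\ne0$. The
proof of Lemma \ref{merge} shows that, for generic $B$-waves $y,y'$, the value
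$H_4(u,v,y,y')$ is a nonzero multiple of $H_3(w,y,y')$. So the latter vanishes.

Such $u,v$ exist if $w$ lies on a nonlinear component, by Lemma \ref{infty}. They
also exist if $w$ lies on a hyperplane along which $B$ has degree at least $2$.
For then $B(u+\tau e)$ has a nonzero root $\tau$, which depends on $u$ because
$e\notin\Lin V$. In the remaining case $\chi_w=1$ on $V$, and Eq.(\ref{mixed})
holds because $A$ has degree at most $1$ along the hyperplane.

(B) {\em Two $A$-waves.} By (A), Eq.(\ref{M}) holds for every wave $y$ if $u,v$
are $B$-waves. Lemma \ref{affine} holds by hypothesis. Lemma \ref{transl} holds
for an $A$-wave $x$ by irreducibility. If $x$ is a $B$-wave, we may replace $Y$
by $-x-Y$ and so assume that $Y$ consists of $B$-waves. The first step of its
proof then gives waves $Y-x$ of charge $\pm2$, which is impossible.

Lemmas \ref{string}, \ref{line} and Proposition \ref{structure} use nothing more.
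Step (A) of Proposition \ref{simple} now shows that resonances containing
$B$-waves are simple, unless $A=X^2$. If $A$ is irreducible, the proof of
Proposition \ref{Bwaves} applies with $N=3$, $n=1$, and the right side of
(\ref{div}) is $D_B$. If $A=XT$, then (\ref{count}) holds with $n=r=\alpha=1$. If
$A=X^2$, Remark \ref{facts}(b) applies. So $H_3=0$ in each case.

(C) {\em Three $A$-waves.} By Remark \ref{facts}(b) we may assume that $A$ is
irreducible. Let $(w_1,w_2,w_3)$ be a resonance of $A$-waves in which some
difference is not a wave. By (B), $\prod\chi_{w_i}=1$ on $B$-waves. Take an
independent resonance $(u,v,y)$ as in Remark \ref{exist}. By (A),
$\chi_{w_i}(u)\chi_{w_i}(v)\chi_{w_i}(y)=1$ for each $i$. Hence
$\prod\chi_{w_i}(y)=1$, and Eq.(\ref{M}) holds for all waves $y$. This is all
that is needed in Propositions \ref{simple} and \ref{Awaves}, and the proof of
the latter is valid for $N=3$.

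The result now follows from Theorem \ref{main}.
\end{proof}

\medskip
\noindent{\bf Concluding remarks.}

\smallskip
1. The hypothesis on $B$ holds for the general member of each of the ten coupled
families listed in \cite{H5}, \S\S 4.2--4.3. In six of them $A$ is irreducible,
for instance in the type I system with
\[
A=X^6+5X^3Y-5Y^2+XT,\qquad B=X^3+Y .
\]
For these six, Hietarinta's computations and our theorems give $N$-soliton
solutions for all $N$. In the other four $A$ is $X^2$ or $XT$. There one must also
test the triples containing a wave on a hyperplane, which is a short calculation
with Eq.(\ref{mixed}). Individual members of these families have of course been
solved by other methods. The theorems apply equally to any system which the
searches, made in bounded degree, did not reach.

2. We have not treated reducible $B$. For type I we have also left aside
homogeneous $B$, and the case where $B$ divides $A$. The latter includes $A=B$,
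when the system splits into two copies of a scalar equation. The examples of
\cite{GP} and \cite{S1} show that some restriction is necessary there. We do not
know whether the hypothesis on $A$ in Theorem \ref{two} can be removed.

\end{document}
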